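\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of non-rotating gaseous stars]{Nonlinear stability of non-rotating gaseous stars by a square root substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wang and Zhu showed that a linearly stable non-rotating star of the Euler-Poisson system is orbitally stable among finite-energy weak solutions, provided its center density is not a critical point of the mass. We give a short proof of their theorem. The signed square root of the relative internal energy density is used as the unknown. This makes the convex part of the energy-Casimir functional exactly quadratic, and the nonlinear error is controlled by one pointwise inequality. Neither a dual functional nor a limit of normalized perturbations is needed. The resulting bound is linear in the initial distance, and no continuity of the distance in time is assumed.
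\end{abstract}

\maketitle

\section{Introduction}

A barotropic gas moving in its own Newtonian gravitational field obeys the Euler-Poisson system
\begin{align}\label{EP}
\begin{cases}
\partial_t\rho+\dv(\rho v)=0,\\
\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla P(\rho)=-\rho\nabla V,\\
\Delta V=4\pi\rho,\quad \lim_{|x|\to\infty}V(t,x)=0,
\end{cases}
\end{align}
for the density $\rho\ge0$, the velocity $v$ and the potential $V=-|x|^{-1}*\rho$ on $[0,\infty)\times\R^3$. The pressure law is subject to
\begin{align}\label{P1}
P\in C^1(0,\infty),\qquad P'>0,
\end{align}
and, for some $\gamma_0,\gamma_1\in(\frac65,2)$,
\begin{align}\label{P2}
\lim_{s\to0^+}s^{1-\gamma_0}P'(s)=K_0>0,\qquad \lim_{s\to\infty}s^{1-\gamma_1}P'(s)=K_1>0.
\end{align}
Let $\Phi$ be given by $\Phi''(s)=P'(s)/s$ and $\Phi(0)=\Phi'(0)=0$. The energy and the energy space are
\begin{align*}
E(\rho,v)&=\int\Big(\frac12\rho|v|^2+\Phi(\rho)-\frac1{8\pi}|\nabla V|^2\Big)dx,\\
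X&=\Big\{(\rho,v)\ \Big|\ \rho\ge0,\ \int\big(\rho+\Phi(\rho)+\rho|v|^2\big)dx<\infty\Big\}.
\end{align*}
Integrals and the Lebesgue norms $\|\cdot\|_p$ are taken over $\R^3$ unless a domain is shown.

The non-rotating stars are the compactly supported radial equilibria $(\rho_\mu,0)$ of \eqref{EP}. They form a $C^1$ family indexed by the center density $\mu=\rho_\mu(0)=\max\rho_\mu\in(0,\mu_{\max})$, see \cite{LZ}. We write $B_\mu=\{\rho_\mu>0\}=\{|x|<R_\mu\}$ for the interior of the star, $M(\mu)=M_\mu$ for its mass, and $V_\mu$ for its potential. The number of unstable modes of the linearized system is denoted by $n^u(\mu)$.

The linear theory is due to Lin and Zeng \cite{LZ}, whose turning point principle computes $n^u(\mu)$ from the mass-radius curve. Put
\[
Y_\mu=L^2\big(B_\mu,\Phi''(\rho_\mu)dx\big),\qquad Z_\mu=\Big\{\tau\in Y_\mu\ \Big|\ \int\tau\,dx=0\Big\},
\]
where functions are extended by zero outside $B_\mu$, and define $L_\mu:Y_\mu\to Y_\mu^*$ by
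\[
L_\mu\tau=\Phi''(\rho_\mu)\tau-|x|^{-1}*\tau .
\]
We use two of their results.

\begin{theoremA}[\cite{LZ}]
Assume \eqref{P1}-\eqref{P2} and let $\mu\in(0,\mu_{\max})$.

{\rm(a)} $n^u(\mu)$ is the maximal dimension of a subspace of $Z_\mu$ on which $\langle L_\mu\cdot,\cdot\rangle$ is negative definite.

{\rm(b)} If $\tau\in Y_\mu$ and $L_\mu\tau$ is constant on $B_\mu$, then $\tau=b\,\partial_\mu\rho_\mu+c\cdot\nabla\rho_\mu$ for some $b\in\R$ and $c\in\R^3$.
\end{theoremA}

Part (a) is the index formula of \cite[Theorem 2.1]{LZ} applied to the linearization of \eqref{EP}. Part (b) is contained in the description of the kernel in \cite[Theorem 1.2]{LZ}, because its hypothesis says that $(\tau,0)$ is a stationary solution of the linearized system. These two linear facts are also the starting point of \cite{LWZ}.

At the nonlinear level, Rein \cite{Rein} and Luo and Smoller \cite{LS} treated stars which minimize the energy globally at fixed mass. Lin, Wang and Zhu \cite{LWZ} replaced global minimality by the conditions $n^u(\mu)=0$ and $M'(\mu)\ne0$. They measure the distance from $(\rho,v)\in X$ to $(\rho_\mu,0)$ by
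\begin{align}\label{d}
d(\rho,v)={}&\frac12\int\rho|v|^2dx+\int_{B_\mu}\big(\Phi(\rho)-\Phi(\rho_\mu)-\Phi'(\rho_\mu)(\rho-\rho_\mu)\big)dx\\
&+\int_{B_\mu^c}\big(\Phi(\rho)+(V_\mu-V_\mu(R_\mu))\rho\big)dx+\frac1{8\pi}\int|\nabla V_{\rm in}-\nabla V_\mu|^2dx,\notag
\end{align}
where $V_{\rm in}$ is the potential of $\rho\chi_{B_\mu}$. The distance to the translated star $(\rho_\mu(\cdot+y),0)$ is
\[
d_y(\rho,v)=d\big(\rho(\cdot-y),v(\cdot-y)\big).
\]
All these results are conditional on the existence of global weak solutions. Our purpose is to give a simple proof of the main theorem of \cite{LWZ}, in the following form.

\begin{theorem}\label{main}
Assume \eqref{P1}-\eqref{P2}, $n^u(\mu)=0$ and $M'(\mu)\neq0$. There are constants $\delta,C>0$, depending only on $P$ and $\mu$, with the following property. If $(\rho,v)$ is a global finite-energy weak solution of \eqref{EP} (Definition \ref{weak}) with $(\rho(0),v(0))\in X$ and $\inf_y d_y(\rho(0),v(0))<\delta$, then
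\begin{align}\label{stab}
\inf_{y\in\R^3}d_y(\rho(t),v(t))\le C\inf_{y\in\R^3}d_y(\rho(0),v(0))\qquad\text{for all }t\ge0.
\end{align}
\end{theorem}

In spherical symmetry no translation is needed.

\begin{theorem}\label{radial}
Let $P$, $\mu$, $\delta$ and $C$ be as in Theorem \ref{main}. Every spherically symmetric global finite-energy weak solution with $(\rho(0),v(0))\in X$ and $d(\rho(0),v(0))<\delta$ satisfies
\[
d(\rho(t),v(t))\le C\,d(\rho(0),v(0))\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LWZ} states that the left side of \eqref{stab} stays below a given $\epsilon>0$ if $\inf_yd_y(\rho(0),v(0))+|M-M_\mu|^q$ is small enough and $d(\rho(t),v(t))$ is continuous in $t$. Here $M$ is the mass of $\rho(0)$ and $1<q<2$. That statement follows from Theorem \ref{main} with the threshold $\min\{\delta,\epsilon/C\}$. The mass term and the continuity hypothesis are not needed.

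The second theorem of \cite{LWZ} concerns spherically symmetric data and a smaller class of pressure laws. It has an existence part, obtained by the vanishing viscosity method of \cite{CHWY,CHLWW}, and a stability part. Theorem \ref{radial} gives the stability part for every weak solution, however it is constructed. We do not reprove the existence part.
\end{remark}

Here is the idea of the proof. Let $\sigma=\rho-\rho_\mu$. The relative energy-Casimir functional has the form
\[
\frac12\int\rho|v|^2dx+\int e\,dx-\frac12\|\sigma\|_*^2,
\]
where $e\ge0$ is a relative internal energy density and $\|\cdot\|_*$ is the Coulomb norm. One cannot simply approximate the last two terms by $\frac12\langle L_\mu\sigma,\sigma\rangle$. Indeed, $\sigma$ need not belong to $Y_\mu$: it may carry mass outside the star, it may fail to be square integrable, and the weight $\Phi''(\rho_\mu)$ is infinite at the surface. We therefore apply the linear theory to another function. Put
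\[
f=\sgn(\sigma)\sqrt{2e},\qquad a=\Phi''(\rho_\mu)^{-1/2}\chi_{B_\mu}.
\]
Then $\int e\,dx=\frac12\|f\|_2^2$ exactly, and $af$ always lies in $Y_\mu$, with norm at most $\|f\|_2$. An inequality between real numbers shows that
\[
\sigma=af+o(\|f\|_2)\quad\text{in }L^1\cap L^{6/5}.
\]
This norm controls the Coulomb norm, the mass, and the orthogonality conditions that fix the translation. Under these constraints Theorem A gives $\|af\|_*\le\theta\|f\|_2$ with $\theta<1$, and coercivity follows from the triangle inequality.

Let us compare this with the earlier arguments. In \cite{LWZ}, the field of the exterior mass is estimated separately, and the interior part of the energy is bounded below by a dual functional on $\dot H^1(\R^3)$. The authors prove that this functional is $C^2$, match the index and kernel of its Hessian with those of $L_\mu|_{Z_\mu}$, and choose the translation by the implicit function theorem. None of these steps occurs here.

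The closest work is the recent paper of Wang \cite{Wang} on rotating stars, which already avoids duality. It is written for axisymmetric perturbations of equal mass, but its scheme can be carried over to the present problem and is the simplest earlier one we know. As outlined in \cite[Section 1]{Wang}, coercivity is proved there by contradiction. A sequence of perturbations is normalized and split into high-density, exterior and truncated interior parts. The first two are shown to be negligible, and a weak limit of the third is extracted. One then proves strong convergence of the fields and a lower bound for the limit of the rescaled convex terms. Lemma \ref{root} replaces this whole analysis. It distinguishes similar ranges of the density, but only at a single point $x$, and no limit of nonlinear perturbations has to be identified. The only compactness in our proof of coercivity is that of one fixed Hilbert-Schmidt operator.

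The other ingredients are not new. The identity \eqref{identity} goes back to Rein \cite{Rein}. In Section \ref{sec-general} we fix the translation by minimizing the difference of the fields, and we run the continuity argument on this difference instead of the distance. Both devices appear in \cite{Wang}, where they also lead to a linear bound without a continuity hypothesis on the distance. The signed square root is the substitution behind the one-dimensional Morse lemma, and treating small and large deviations separately is customary in relative energy estimates, see \cite{FN}. Our contribution is to use the substitution, across the vacuum boundary, to pass directly from linear to nonlinear coercivity.

Section \ref{sec-functionals} contains the definitions and the energy identity. The pointwise inequality is proved in Section \ref{sec-root}, and coercivity in Section \ref{sec-gap}. Theorems \ref{main} and \ref{radial} are proved in Sections \ref{sec-general} and \ref{sec-radial}. Apart from the linear theory of \cite{LZ}, only textbook analysis is used.

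\section{Weak solutions and the energy-Casimir functional}\label{sec-functionals}

Unless otherwise stated, constants depend only on $P$ and $\mu$. The function $\Phi$ is strictly convex and belongs to $C^1[0,\infty)\cap C^2(0,\infty)$. Moreover, \eqref{P1}-\eqref{P2} imply that
\begin{gather}
\alpha(s):=\Phi''(s)^{-1/2},\quad \alpha(0):=0,\quad\text{is continuous on }[0,\infty),\label{alpha}\\
s^{\gamma_1}\le C\Phi(s)\quad\text{for }s\ge1.\label{growth}
\end{gather}
In particular, $\rho\in L^1\cap L^{\gamma_1}\subset L^{6/5}$ when $(\rho,v)\in X$. For $g\in L^{6/5}$, the Coulomb norm is defined by
\begin{align}\label{HLS}
\|g\|_*^2=\iint\frac{g(x)g(z)}{|x-z|}\,dx\,dz=\frac1{4\pi}\big\|\nabla(|x|^{-1}*g)\big\|_2^2\le C\|g\|_{6/5}^2,
\end{align}
where the last step is the Hardy-Littlewood-Sobolev inequality.

We work with the weak solutions of \cite{CHWY,LWZ}.

\begin{definition}\label{weak}
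A measurable triple $(\rho,v,V)$ with $\rho\ge0$ is a global finite-energy weak solution with data $(\rho(0),v(0))\in X$ if the following hold.

(i) The first two equations of \eqref{EP}, with these data, hold against test functions in $C_c^1([0,\infty)\times\R^3)$, and $\Delta V=4\pi\rho$ holds weakly for a.e.\ $t$.

(ii) There is a constant $\Lambda$ such that, for a.e.\ $t>0$,
\[
\int\Big(\frac12\rho|v|^2+\Phi(\rho)+\frac1{8\pi}|\nabla V|^2\Big)(t,x)\,dx\le\Lambda,\qquad E(\rho(t),v(t))\le E(\rho(0),v(0)).
\]
\end{definition}

This determines the solution only for a.e.\ $t$, and we use the usual convention for the remaining times. By (ii) and \eqref{growth}, $\rho(t)$ and $(\rho v)(t)$ are bounded in $L^{\gamma_1}_{\rm loc}$ and $L^{2\gamma_1/(\gamma_1+1)}_{\rm loc}$, respectively. By (i), they have representatives which are weakly continuous in $t\in[0,\infty)$ with values in these spaces and which take the initial data. Statements about all $t$ refer to these representatives (see also Remark \ref{rep}).

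The potential $V_\mu$ is radial, negative and $C^1$, and both $V_\mu$ and $\nabla V_\mu$ are bounded. Set $h=V_\mu(R_\mu)-V_\mu$. The equilibrium equation and Newton's theorem give
\begin{align}\label{h}
h=\Phi'(\rho_\mu)\ \text{ in }B_\mu,\qquad h=\frac{M_\mu}{|x|}-\frac{M_\mu}{R_\mu}\le0\ \text{ in }B_\mu^c.
\end{align}
For $(\rho,v)\in X$, put $\sigma=\rho-\rho_\mu$, $M=\int\rho\,dx$, and
\[
e=\Phi(\rho)-\Phi(\rho_\mu)-h\sigma,\qquad D(\rho,v)=\int\Big(\frac12\rho|v|^2+e\Big)dx.
\]
With $\beta(s,r)=\Phi(s)-\Phi(r)-\Phi'(r)(s-r)$, we see from \eqref{h} that
\begin{align}\label{e}
e=\beta(\rho,\rho_\mu)+|h|\rho\chi_{B_\mu^c}\ge0,
\end{align}
and \eqref{d} becomes
\begin{align}\label{dD}
d(\rho,v)=D(\rho,v)+\frac12\|\sigma\chi_{B_\mu}\|_*^2.
\end{align}
The energy-Casimir functional is $H(\rho,v)=E(\rho,v)-V_\mu(R_\mu)\int\rho\,dx$. Since $\|\rho\|_*^2=\|\rho_\mu\|_*^2-2\int V_\mu\sigma\,dx+\|\sigma\|_*^2$, we have
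\begin{align}\label{identity}
H(\rho,v)-H(\rho_\mu,0)=D(\rho,v)-\frac12\|\sigma\|_*^2.
\end{align}

\section{The square root substitution and its remainder}\label{sec-root}

Define
\[
f=\sgn(\sigma)\sqrt{2e},\qquad a=\alpha(\rho_\mu).
\]
Then $f^2=2e$, so $\|f\|_2^2\le2D(\rho,v)$. The function $a$ is bounded and vanishes outside $B_\mu$.

\begin{lemma}\label{root}
For every $\eta>0$ there is $C_\eta$ such that, for all $(\rho,v)\in X$ with $D=D(\rho,v)\le1$,
\begin{align}\label{remainder}
\|\sigma-af\|_1+\|\sigma-af\|_{6/5}\le\big(C\eta+C_\eta D^{1/3}\big)\|f\|_2,
\end{align}
where $C$ does not depend on $\eta$. Consequently,
\begin{align}\label{equiv}
|M-M_\mu|^2+d(\rho,v)\le C\,D(\rho,v)\qquad\text{if }D(\rho,v)\le1.
\end{align}
\end{lemma}

\begin{proof}
Let $p\in\{1,\frac65\}$. We claim that, at every point $x$,
\begin{align}\label{pointwise}
|\sigma-af|^p\le\eta^p|f|^p\chi_{\{|x|\le2R_\mu\}}+C_\eta f^2 .
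\end{align}
We may assume $\sigma(x)\ne0$. By \eqref{alpha}, there is $\kappa\in(0,1)$ such that $|\alpha(s)-\alpha(r)|\le\eta$ whenever $0\le r\le\mu$, $s\ge0$ and $|s-r|\le\kappa$.

\emph{Case 1: $|\sigma|\le\kappa$ and $|x|\le2R_\mu$.} By Taylor's formula, $2\beta(\rho,\rho_\mu)=\sigma^2/\alpha(\xi)^2$ for some $\xi$ strictly between $\rho$ and $\rho_\mu$. In $B_\mu$, this and \eqref{e} give $\sigma=\alpha(\xi)f$. Outside $B_\mu$, where $a=0$, they give $|\sigma|\le\alpha(\xi)|f|$. In both situations
\[
|\sigma-af|\le|\alpha(\xi)-\alpha(\rho_\mu)|\,|f|\le\eta|f|.
\]

\emph{Case 2: $|\sigma|\le\kappa$ and $|x|>2R_\mu$.} Here $a=0$, $\sigma=\rho<1$ and $|h|\ge M_\mu/(2R_\mu)$. By \eqref{e}, $|\sigma-af|^p\le\rho\le R_\mu f^2/M_\mu$.

\emph{Case 3: $|\sigma|>\kappa$.} The quotient $\beta(s,r)/|s-r|^{6/5}$ is continuous and positive on the closed set $\{0\le r\le\mu,\ s\ge0,\ |s-r|\ge\kappa\}$. By \eqref{growth}, it tends to infinity as $s\to\infty$, uniformly in $r$. It therefore has a positive lower bound, and $|\sigma|^{6/5}\le C_\eta f^2$. In particular, both $|\sigma|$ and $|f|$ exceed a positive constant depending on $\eta$. Hence
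\[
|\sigma-af|^p\le C\big(|\sigma|^p+|f|^p\big)\le C_\eta\big(|\sigma|^{6/5}+f^2\big)\le C_\eta f^2 .
\]

This proves \eqref{pointwise}. Integrating it, and using H\"older's inequality on the ball $\{|x|\le2R_\mu\}$, we obtain
\[
\|\sigma-af\|_p\le C\eta\|f\|_2+C_\eta\|f\|_2^{2/p}.
\]
Since $2/p\ge5/3$ and $\|f\|_2^2\le2D\le2$, \eqref{remainder} follows.

Finally, $\|af\|_p\le C\|f\|_2$, so \eqref{remainder} with $\eta=1$ gives $\|\sigma\|_1^2+\|\sigma\|_{6/5}^2\le CD$. Together with \eqref{HLS} and \eqref{dD}, this yields \eqref{equiv}.
\end{proof}

\section{Spectral gap and coercivity}\label{sec-gap}

From now on, $n^u(\mu)=0$ and $M'(\mu)\ne0$. The mass and the three translations correspond to the bounded linear map
\[
\ell:L^1\to\R\times\R^3,\qquad \ell(\tau)=\Big(\int\tau\,dx,\ \int\tau\nabla V_\mu\,dx\Big).
\]
We first put Theorem A in quantitative form.

\begin{lemma}\label{gap}
There is $\theta\in[0,1)$ such that
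\[
\|ag\|_*\le\theta\|g\|_2+C|\ell(ag)|\qquad\text{for all }g\in L^2(\R^3).
\]
\end{lemma}

\begin{proof}
Let $N=\{g\in L^2\mid\ell(ag)=0\}$. The quadratic form $\|ag\|_*^2$ has the kernel $a(x)a(z)/|x-z|\in L^2(\R^6)$, so it is weakly continuous on bounded sets. It thus attains its maximum $\theta^2$ over the closed unit ball of $N$ at some $g$.

Suppose that $\theta\ge1$. Then $\tau=ag$ is a nonzero element of $Z_\mu$, and
\[
\langle L_\mu\tau,\tau\rangle=\int_{B_\mu}g^2dx-\theta^2\le0 .
\]
By Theorem A(a), the form is nonnegative on $Z_\mu$, so $\tau$ minimizes it there. Hence $L_\mu\tau$ annihilates $Z_\mu$, which means that it is constant on $B_\mu$. By Theorem A(b), $\tau=b\,\partial_\mu\rho_\mu+c\cdot\nabla\rho_\mu$. As $0=\int\tau\,dx=bM'(\mu)$, we have $b=0$. Differentiating \eqref{h} now gives $\Phi''(\rho_\mu)\tau=-c\cdot\nabla V_\mu$ in $B_\mu$, and so
\[
\int_{B_\mu}\Phi''(\rho_\mu)\tau^2dx=-c\cdot\int\tau\nabla V_\mu\,dx=0 .
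\]
This contradicts $\tau\ne0$. Thus $\theta<1$.

For general $g$, write $g=g_1+g_2$ with $g_1\in N$ and $g_2\in N^\perp$. Then $\|ag_1\|_*\le\theta\|g\|_2$. The space $N^\perp$ has dimension at most four and $g\mapsto\ell(ag)$ is injective on it, so $\|ag_2\|_*\le C|\ell(ag_2)|=C|\ell(ag)|$.
\end{proof}

In view of \eqref{identity}, the next lemma expresses the local coercivity of $H$.

\begin{lemma}\label{coercive}
There are $\delta_0,\lambda\in(0,1)$ such that every $(\rho,v)\in X$ with $D(\rho,v)\le\delta_0$ and $\int\rho\nabla V_\mu\,dx=0$ satisfies
\[
\frac12\|\rho-\rho_\mu\|_*^2\le\lambda D(\rho,v)+C|M-M_\mu|^2 .
\]
\end{lemma}

\begin{proof}
Since $\rho_\mu\nabla V_\mu$ is odd, $\ell(\sigma)=(M-M_\mu,0)$. Thus $|\ell(af)|\le|M-M_\mu|+C\|\sigma-af\|_1$. By \eqref{HLS} and Lemmas \ref{gap} and \ref{root},
\[
\|\sigma\|_*\le\|af\|_*+C\|\sigma-af\|_{6/5}\le\big(\theta+C\eta+C_\eta\delta_0^{1/3}\big)\|f\|_2+C|M-M_\mu| .
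\]
Choose $\eta$, and then $\delta_0$, so that the bracket is at most $\lambda=(1+\theta)/2$. To conclude, use $(\lambda A+B)^2\le\lambda A^2+B^2/(1-\lambda)$ and $\|f\|_2^2\le2D(\rho,v)$.
\end{proof}

\section{Orbital stability under general perturbations}\label{sec-general}

The dynamics enters only through the following standard properties of weak solutions. We include the proof, since they are not part of Definition \ref{weak}.

\begin{lemma}\label{time}
Let $(\rho,v)$ be a global finite-energy weak solution whose data lie in $X$ and have mass $M$. For every $t\ge0$, we have $(\rho(t),v(t))\in X$,
\[
\int\rho(t)\,dx=M\quad\text{and}\quad H(\rho(t),v(t))\le H(\rho(0),v(0)).
\]
Moreover, $t\mapsto\rho(t)$ is continuous in the norm $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on the solution. The integral $U=\int(\frac12\rho|v|^2+\Phi(\rho))dx$ is a convex, weakly lower semicontinuous functional of $(\rho,\rho v)$. So $U(t)$ is lower semicontinuous, and $U(t)\le\Lambda$ for every $t$. The continuity equation gives
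\begin{align}\label{cont}
\int(\rho(t)-\rho(s))\phi\,dx=\int_s^t\!\!\int\rho v\cdot\nabla\phi\,dx\,dt',\qquad\phi\in C_c^1(\R^3).
\end{align}
Take $\phi=\zeta(x/n)^2$, where $0\le\zeta\le1$ is a cutoff function equal to $1$ near the origin. By the Cauchy-Schwarz inequality, $m_n(t)=\int\rho(t)\phi\,dx$ satisfies $|m_n'|\le Cn^{-1}\sqrt{m_n}$. Hence $|\sqrt{m_n(t)}-\sqrt{m_n(0)}|\le Ct/n$, and letting $n\to\infty$ shows that the mass is conserved.

It follows that $(\rho(t),v(t))\in X$ and $\|\rho(t)\|_{\gamma_1}+\|(\rho v)(t)\|_1\le C$. Also, \eqref{cont} extends to all bounded $\phi\in C^1$ with bounded gradient. The field $\nabla V$ in Definition \ref{weak} is the Newtonian one, because the difference of the two is harmonic and square integrable.

Let $g=\rho(t)-\rho(s)$ and $k_r(x)=(|x|^2+r^2)^{-1/2}$ for $r>0$, so that $|\nabla k_r|\le r^{-2}$. We apply \eqref{cont} with $\phi=k_r*g$, and Young's convolution inequality with the exponent $\nu=\gamma_1/(2\gamma_1-2)\in(1,3)$. This gives
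\[
\|g\|_*^2\le\int g\,(k_r*g)\,dx+\big\||x|^{-1}-k_r\big\|_\nu\|g\|_{\gamma_1}^2\le C|t-s|\,r^{-2}+Cr^{3/\nu-1}.
\]
Letting $s\to t$ and then $r\to0$ proves the continuity. Therefore $E=U-\frac12\|\rho\|_*^2$ is lower semicontinuous in $t$, and the energy inequality holds for every $t$. As the mass is constant, the same inequality holds for $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Choice of the translation.} For $(\rho,v)\in X$, let $D_y(\rho,v)=D(\rho(\cdot-y),v(\cdot-y))$. Since $H$ is translation invariant, \eqref{identity} gives
\begin{align}\label{identity-y}
D_y(\rho,v)=H(\rho,v)-H(\rho_\mu,0)+\frac12\|\rho-\rho_\mu(\cdot+y)\|_*^2 .
\end{align}
Up to a constant independent of $y$, the right side equals $\int\rho(x)V_\mu(x+y)\,dx$. This is a nonpositive $C^1$ function of $y$ which tends to zero at infinity, so it attains its minimum. At a minimum point its gradient vanishes, that is,
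\begin{align}\label{orth}
\int\rho(x-y)\nabla V_\mu(x)\,dx=0 .
\end{align}
For the given solution, set
\[
\mathcal D(t)=\min_yD_y(\rho(t),v(t)),\qquad G(t)=\min_y\frac12\|\rho(t)-\rho_\mu(\cdot+y)\|_*^2 .
\]
The two minima are attained at the same points. Since $\sqrt{2G(t)}$ is the $\|\cdot\|_*$-distance from $\rho(t)$ to a fixed set, $G$ is continuous by Lemma \ref{time}.

\emph{Step 2. The continuity argument.} Let $\varepsilon=\inf_yd_y(\rho(0),v(0))$ and suppose that $\varepsilon\le\delta_0/2$. By \eqref{dD}, $\mathcal D(0)\le\varepsilon$. Hence $|M-M_\mu|^2\le C\varepsilon$ by \eqref{equiv}, and $H(\rho(0),v(0))-H(\rho_\mu,0)\le\varepsilon$ by \eqref{identity-y}. Lemma \ref{time} and \eqref{identity-y} then give
\begin{align}\label{first}
\mathcal D(t)\le\varepsilon+G(t)\qquad\text{for all }t\ge0 .
\end{align}
If $\mathcal D(t)\le\delta_0$, then by \eqref{orth} we may apply Lemma \ref{coercive} to the translated state, and we find $G(t)\le\lambda\mathcal D(t)+C\varepsilon$. Inserting \eqref{first} and using $\lambda<1$, we obtain a constant $C_1$, depending only on $P$ and $\mu$, such that
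\begin{align}\label{second}
\mathcal D(t)\le\delta_0\quad\Longrightarrow\quad G(t)\le C_1\varepsilon .
\end{align}

Now let $\varepsilon<\delta:=\delta_0/(2+2C_1)$. By \eqref{first} and \eqref{second}, the inequality $G(t)\le\delta_0/2$ implies $G(t)\le C_1\varepsilon<\delta_0/2$. Moreover $G(0)\le C_1\varepsilon$ by \eqref{second}. As $G$ is continuous, $G(t)\le C_1\varepsilon$ for all $t\ge0$. Thus $\mathcal D(t)\le(1+C_1)\varepsilon\le1$, and \eqref{equiv} yields
\[
\inf_yd_y(\rho(t),v(t))\le C\mathcal D(t)\le C(1+C_1)\varepsilon .\qedhere
\]
\end{proof}

\begin{remark}\label{rep}
For an arbitrary representative of the solution, \eqref{stab} holds for a.e.\ $t$, and hence for all $t$ if its left side is continuous. One may also take only the density to be weakly continuous and assume, as in \cite{LWZ}, that $d(\rho(t),v(t))$ is continuous. In that case $\|\sigma(t)\chi_{B_\mu}\|_*$ is continuous, because $L^{\gamma_1}(B_\mu)$ embeds compactly in $\dot H^{-1}(\R^3)$. By \eqref{dD} and \eqref{identity}, $H(\rho(t),v(t))$ is then continuous. So the conclusions of Lemma \ref{time}, and with them \eqref{stab}, again hold for every $t$.
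\end{remark}

\section{Stability under spherically symmetric perturbations}\label{sec-radial}

\begin{proof}[Proof of Theorem \ref{radial}]
Since $\rho(t)$ is even and $\nabla V_\mu$ is odd, \eqref{orth} holds with $y=0$ at every time. Put
\[
\mathcal D(t)=D(\rho(t),v(t)),\qquad G(t)=\frac12\|\rho(t)-\rho_\mu\|_*^2,\qquad\varepsilon=d(\rho(0),v(0)).
\]
By Lemma \ref{time}, $G$ is continuous. Step 2 of the preceding proof now applies with $y=0$ throughout and with the same constants. It gives $d(\rho(t),v(t))\le C(1+C_1)\varepsilon$ for all $t\ge0$.
\end{proof}

\end{document}
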